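\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\pagestyle{plain}

\title{Hyperbolic polynomials, central paths and H\"older error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a hyperbolic polynomial of degree $m\ge2$, and let $x(\mu)$ be the central path of a linear optimization problem over its hyperbolicity cone. Then $x(t^N)$ is analytic at $t=0$ for some integer $N\le 2^{m-2}$, whatever the number of variables, and every integer from $1$ to $2^{m-2}$ is the least such $N$ for some problem. For semidefinite programs with $m\times m$ matrices this replaces the known bound $2^{O(m^4)}$ by the exact one. Moreover, every nonempty affine section of the cone satisfies a H\"older error bound with the sharp exponent $2^{1-m}$. This extends Sturm's bound (2000) from the cone of positive semidefinite matrices to all hyperbolicity cones. Both results come from one fact: the orders of vanishing of the eigenvalues of $x(\mu)$ form a mediated set, in which each point other than $0$ and $1$ is the midpoint of two others.
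\end{abstract}

\maketitle

\section{Introduction}

In 1952 A. J. Hoffman \cite{hoffman} proved that the distance from a point to a nonempty polyhedron is at most proportional to the amount by which the point violates the defining inequalities. Linear programming has a second regularity property, found much later: its central path is analytic up to the end point \cite{guler1}, \cite{halicka1}. Both properties make sense for the hyperbolic programs of G\"uler \cite{guler2} and Renegar \cite{renegar}. Let $p$ be a hyperbolic polynomial of degree $m$, with open hyperbolicity cone $\Lambda$ and closed cone $K$. One minimizes an affine function $c$ on the intersection of $K$ with an affine space $A$. Interior point methods approach the minimum along the {\it central path}
\begin{equation}\label{path}
x(\mu)=\operatorname*{argmin}_{x\in A\cap\Lambda}\Big(\frac{c(x)}{\mu}-\log p(x)\Big),\qquad \mu\to0^+.
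\end{equation}
A product of linear forms gives a linear program, and the determinant of a symmetric $m\times m$ matrix gives a semidefinite program.

For curved cones both properties can fail. If we minimize $y$ subject to $y\ge x^2$ and $x\ge0$, the central path is $(\sqrt{\mu/2},\,3\mu/2)$, and the distance to the optimum is comparable to the square root of the objective. Everything here is semialgebraic, so some fractional exponent always works. The problem is to find which exponents are needed. We treat two forms of it.

The first asks for the least $N$ such that $x(t^N)$ is analytic at $t=0$. For semidefinite programs $N=1$ exactly when strict complementarity holds \cite{gs}, \cite{halicka2}. The general semidefinite case was studied by Basu and Mohammad-Nezhad. Their results give $N\le 2^{O(m^4)}$ \cite{bm2}, and a rate of convergence $\mu^{\gamma}$ to the limit point with $\gamma\ge2^{-O(m^2)}$ \cite{bm1}. The classical bad example only has $N=2^{m-2}$ (see \cite{sturm}, \cite{deklerk}). To our knowledge this gap has remained open. We close it in Theorem \ref{analytic}: the possible values of $N$ are exactly $1,2,\dots,2^{m-2}$. The same is true for arbitrary hyperbolic programs of degree $m$, in any number of variables.

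The second form asks for the exponent in Hoffman's inequality. Sturm \cite{sturm} proved that $2^{1-m}$ works for every feasible linear matrix inequality of size $m$. More precisely he obtained $2^{-d}$, where $d\le m-1$ is the number of steps of facial reduction; see \cite{nll} for recent refinements. Louren\c co \cite{lourenco} extended this to symmetric cones. For general hyperbolicity cones Louren\c co, Roshchina and Saunderson \cite{lrs} proved amenability, which is one of the two ingredients of that method. The other is an estimate for a single step of facial reduction, and we know of no such estimate in terms of the degree. Effective {\L}ojasiewicz inequalities \cite{lmp} give exponents that decay exponentially with the number of variables. Nor can the question be reduced to matrices since, by the recent preprint \cite{openai}, some hyperbolicity cones have no semidefinite lift. We prove in Theorem \ref{error} that the exponent $2^{1-m}$ works for all hyperbolicity cones. We also show that the best exponent is a rational number with denominator at most $2^{m-1}$.

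The method comes from the multiparameter perturbation theory of Kurdyka and Paunescu \cite{kp}. They blow up the parameter space until the roots of a hyperbolic polynomial behave like monomials, and they control exponents by means of sums of squares of the real roots. The central path has only one parameter, but it is not analytic in that parameter, so Rellich's theorem alone does not bound $N$. We therefore embed the path in a polynomial family with one parameter $\tau_\nu$ for each rate of vanishing $\nu$. In toric charts of this parameter space the squares of the relevant eigenvalues are comparable to monomials, and convexity forces the monomial we need to be of the form $1/(\tau_a\tau_b)$. This gives our main result, Theorem \ref{main}: each rate strictly between $0$ and $1$ is the midpoint of the orders of two eigenvalues. Toric charts suffice, so we do not need resolution of singularities.

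Finally, in Theorem \ref{lifts} we apply the same result to extended formulations. Any hyperbolic lift of the convex region $|z|\le y^{j/N}$, with $j/N$ in lowest terms, has degree at least $1+\log_2N$.

\section{Mediated sets}

Let $M\subset[0,1]$ be a finite set containing $0$ and $1$. We call its other points {\it interior}. The set $M$ is {\it mediated} if each interior point is the midpoint of two distinct points of $M$. This is the one-dimensional case of a notion due to Reznick \cite{reznick}. It also governs second-order cone representations of geometric means, and the two facts below are known in that context (see \cite{wang}).

\begin{lemma}\label{denominator}
A mediated set with $s$ interior points consists of rational numbers whose least common denominator is at most $2^s$.
\end{lemma}

\begin{proof}
For each interior point $\alpha$ choose $a(\alpha)<b(\alpha)$ in $M$ with midpoint $\alpha$. The vector $v$ of interior points solves a system $(2I-B)v=h$, where $B$ and $h$ have entries $0$ or $1$. Here $B/2$ is the transition matrix of the random walk that jumps from $\alpha$ to $a(\alpha)$ or $b(\alpha)$ with equal probabilities and is killed at $0$ and $1$. From any point the walk is killed within $s$ steps with probability at least $2^{-s}$. So the spectral radius of $B/2$ is less than $1$, and
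$$
\det(2I-B)=2^s\exp\Big(-\sum_{j\ge1}\frac{\tr\big((B/2)^j\big)}{j}\Big)\in(0,2^s].
$$
By Cramer's rule this integer is a common denominator.
\end{proof}

\begin{exam}\label{allN}
Given an integer $N\ge1$, put $n_0=N$ and $n_{i+1}=\lceil n_i/2\rceil$. The sequence reaches $1$ after $s=\lceil\log_2N\rceil$ steps, and each $n_{i+1}$ is the midpoint of $n_i$ and either $0$ or $1$. Hence $\{0,n_s/N,\dots,n_0/N\}$ is mediated. It has $s$ interior points and least common denominator $N$. For $N=3$ we get $\{0,\frac13,\frac23,1\}$.
\end{exam}

\section{Hyperbolic polynomials}

\subsection{Eigenvalues}

Let $E$ be a finite dimensional real vector space with a Euclidean norm $|\cdot|$. A homogeneous polynomial $p$ on $E$, of degree $m\ge1$, is {\it hyperbolic} with respect to $e$ if $p(e)>0$ and, for every $y\in E$, all roots of $z\mapsto p(y-ze)$ are real. These roots
$$
\lambda_1(y;e)\ge\dots\ge\lambda_m(y;e)
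$$
are the {\it eigenvalues} of $y$. Put $\Lambda=\{\lambda_m(\cdot;e)>0\}$ and $K=\{\lambda_m(\cdot;e)\ge0\}$. We write $y\preceq y'$ if $y'-y\in K$. For the following theorem see \cite{garding}, \cite{hl}.

\begin{theorem}\label{garding}{\bf (G\aa rding 1959)}
The set $\Lambda$ is an open convex cone with closure $K$. The polynomial $p$ is hyperbolic with respect to every $x\in\Lambda$, with the same cones. If $y\preceq y'$, then $\lambda_j(y;x)\le\lambda_j(y';x)$ for all $j$.
\end{theorem}

For $x\in\Lambda$ we have
\begin{equation}\label{product}
p(x+sy)=p(x)\prod_{j=1}^m\big(1+s\lambda_j(y;x)\big),
\end{equation}
and therefore
\begin{equation}\label{derivatives}
D\log p(x)[y]=\sum_j\lambda_j(y;x),\qquad -D^2\log p(x)[y,y]=\sum_j\lambda_j(y;x)^2 .
\end{equation}
We shall use the two gauges
\begin{align*}
\|y\|_x&=\max_j|\lambda_j(y;x)|=\min\{s\ge0:\ -sx\preceq y\preceq sx\},\\
\sigma(y;x)&=\max\{0,-\lambda_m(y;x)\}=\min\{s\ge0:\ y+sx\in K\}.
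\end{align*}
The first is a seminorm, and it is a norm if $K$ contains no line.

\begin{lemma}\label{gauges}
Let $x,x'\in\Lambda$ and $y,y'\in E$.
\begin{enumerate}
\item If $x\preceq Cx'$, then $\|y\|_{x'}\le C\|y\|_x$ and $\sigma(y;x')\le C\sigma(y;x)$.
\item If $x\preceq Cx'$ and $p(x')\le Cp(x)$, then $x'\preceq C^mx$.
\item $|p(y)|\le p(x)\|y\|_x^m$ and $|\lambda_j(y;x)-\lambda_j(y';x)|\le\|y-y'\|_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definitions. For the rest note that $p(y)=p(x)\prod_j\lambda_j(y;x)$. In (ii) the numbers $\lambda_j(x;x')$ lie in $(0,C]$ and their product is at least $1/C$, so each of them is at least $C^{-m}$. The last inequality in (iii) follows from Theorem \ref{garding}, since $y\preceq y'+\|y-y'\|_x\,x$.
\end{proof}

If $p=p_1\cdots p_l$, where the $p_i$ are nonconstant and $p_i(e)>0$, then each $p_i$ is hyperbolic with respect to $e$. The eigenvalues for $p$ are those for all the factors taken together, and $K$ is the intersection of their cones. A superscript, as in $\lambda_j^q$ or $\sigma^q$, indicates that we use the factor $q$.

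\subsection{Rellich's Theorem}

We need both parts of the following result, for which see \cite{rellich}, \cite{kp}.

\begin{theorem}\label{rellich}{\bf (Rellich 1937)}
Let $I\subset\R$ be an open interval.
\begin{enumerate}
\item Suppose that a monic polynomial in $z$ has coefficients analytic in $t\in I$, and only real roots for every $t\in I$. Then it is a product of factors $z-f_j(t)$ with $f_j$ real analytic on $I$.
\item An analytic family of real symmetric matrices on $I$ has an orthonormal basis of eigenvectors that is analytic in $t$.
\end{enumerate}
\end{theorem}

We also use Puiseux's theorem in this form: a bounded semialgebraic function of $\mu\in(0,\varepsilon)$ is an analytic function of $\mu^{1/N}$ near $0$, for some integer $N$.

For functions of a small $\mu>0$ we write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $\mu$, and $f\asymp g$ if $f\lesssim g\lesssim f$. For vectors, $x\lesssim x'$ means $x\preceq Cx'$.

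\subsection{The central path}

By a {\it hyperbolic program} of degree $m$ and dimension $n$ we mean the problem of minimizing a nonconstant affine function $c$ on $A\cap K$, where $A\subset E$ is an affine subspace of dimension $n$. We always assume that {\it $A$ meets $\Lambda$ and the set $S$ of minimizers is nonempty and compact}. For semidefinite programs this is the usual assumption of primal and dual strict feasibility. We normalize $c=0$ on $S$.

All sublevel sets of $c$ on $A\cap K$ are then compact, and $c$ grows at least linearly at infinity on $A\cap K$. In particular $A\cap K$ contains no line. By \eqref{derivatives} the function $c/\mu-\log p$ is strictly convex on $A\cap\Lambda$. It tends to $+\infty$ at the boundary and at infinity, so it has a unique critical point $x(\mu)$, as in \eqref{path}. The map $\mu\mapsto x(\mu)$ is semialgebraic. Hence
$$
\lambda_j(x(\mu);e)\asymp\mu^{\alpha_j},\qquad j=1,\dots,m,
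$$
for some rational numbers $\alpha_j$, which we call the {\it orders} of $p$. The orders of a factor of $p$ are defined in the same way.

The orders do not depend on $e\in\Lambda$. Indeed $p(x(\mu)+\mu^\beta e)\asymp\mu^{\sum_j\min(\alpha_j,\beta)}$ for all $\beta$, and a change of $e$ alters the left side only by a bounded factor. So we may take $e\in A\cap\Lambda$.

It is convenient to homogenize. Write $A=e+A_0$ and put $V=\R\times A_0$. On $V$ consider
$$
u(s,w)=s,\qquad P(s,w)=s\,p(se+w).
$$
We identify $A$ with the hyperplane $\{u=1\}$, and we extend $c$ to a linear form on $V$. The polynomial $P$ has degree $k=m+1$ and is hyperbolic with respect to $e=(1,0)$. Its factors are $u$ and the factors of $p$. Its closed cone $K_P$ is the closure of the cone over $A\cap K$. Thus $K_P$ contains no line, and $u,c\ge0$ on $K_P$. From now on, for vectors of $V$, the symbols $\preceq$, $\lambda_j$, $\|\cdot\|_x$ and $\sigma$ refer to $P$.

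\begin{lemma}\label{central}
There is a function $\theta(\mu)\in[0,k]$ such that
\begin{equation}\label{trace}
\sum_j\lambda_j(y;x(\mu))=\frac{c(y)}{\mu}+\theta(\mu)u(y),\qquad y\in V.
\end{equation}
Moreover:
\begin{enumerate}
\item $c(x(\mu))\le k\mu$;
\item $y\preceq\big(c(y)/\mu+k\,u(y)\big)\,x(\mu)$ for $y\in K_P$;
\item $x(\mu')\preceq2k\,x(\mu)$ for $\mu'\le\mu$, and $\mu e\lesssim x(\mu)\lesssim e$;
\item $|u(y)|\le\|y\|_{x(\mu)}$ and $|c(y)|\le k\mu\|y\|_{x(\mu)}$ for $y\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{derivatives}, identity \eqref{trace} is the Lagrange condition at $x(\mu)$. Taking $y\in S$ gives $\theta\ge0$. Taking $y=x(\mu)$ gives $k=c(x(\mu))/\mu+\theta$, which proves $\theta\le k$ and (i). For $y\in K_P$ the largest eigenvalue is at most the sum of the eigenvalues, which gives (ii). Part (iii) follows from (ii) with $y=x(\mu')$ and $y=e$, and from the compactness of the sublevel sets. Part (iv) follows from (i), because $u$ and $c$ are nonnegative on $K_P$.
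\end{proof}

In particular all orders lie in $[0,1]$.

\subsection{Weights}

The norms $\|\cdot\|_{x(\mu)}$ are diagonal, up to bounded factors, in a basis that does not depend on $\mu$. An analogous decomposition for smooth convex functions of finite type is due to Schulz \cite{schulz}.

\begin{proposition}\label{weights}
There are a finite set $W\subset\Q\cap[0,1]$ containing $0$ and $1$, and a decomposition $V=\bigoplus_{\nu\in W}V_\nu$ into nonzero subspaces, such that
\begin{equation}\label{box}
\|y\|_{x(\mu)}\asymp\sum_{\nu\in W}\mu^{-\nu}|y_\nu|
\end{equation}
uniformly in $y=\sum y_\nu$, $y_\nu\in V_\nu$. The form $u$ vanishes on $V_\nu$ for $\nu>0$, and $c$ vanishes on $V_\nu$ for $\nu<1$.
\end{proposition}

We call the elements of $W$ the {\it weights} of the program.

\begin{proof}
Fix $\bar x\in S$. By Lemma \ref{central} (ii) and (iv), $\|s\bar x+w\|_{x(\mu)}\asymp|s|+\|w\|_{x(\mu)}$ for $w\in\ker u$. So it is enough to decompose $\ker u$, and then to add $\bar x$ to the summand of weight $0$.

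Let $H(\mu)$ be the symmetric operator of the quadratic form $\sum_j\lambda_j(w;x(\mu))^2$ on $\ker u$. This form is comparable to $\|w\|^2_{x(\mu)}$, and by Lemma \ref{central} (iii)
\begin{equation}\label{crude}
|w|\lesssim\|w\|_{x(\mu)}\lesssim\mu^{-1}|w|.
\end{equation}
Thus $\mu^2H(\mu)$ is bounded and semialgebraic, so it is analytic in $t=\mu^{1/N}$ for some $N$. By Theorem \ref{rellich} (ii) it has an analytic orthonormal basis of eigenvectors $v_i(t)$. The corresponding eigenvalues of $H(\mu)$ are $\asymp\mu^{-2\nu_i}$, with $\nu_i\in\Q\cap[0,1]$. Put $b_i=v_i(0)$.

We claim that $\|b_i\|_{x(\mu)}\lesssim\mu^{-\nu_i}$. Choose distinct numbers $\rho_1,\dots,\rho_N\in(0,1]$. By Vandermonde's determinant there are constants $\kappa_r$ with $\sum_r\kappa_r=1$ and $\sum_r\kappa_r\rho_r^j=0$ for $0<j<N$. Then
$$
b_i=\sum_r\kappa_r\,v_i(\rho_rt)+O(\mu).
$$
By \eqref{crude} the error is bounded in the norm $\|\cdot\|_{x(\mu)}$. By Lemma \ref{central} (iii) and Lemma \ref{gauges} (i),
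$$
\|v_i(\rho_rt)\|_{x(\mu)}\le2k\,\|v_i(\rho_rt)\|_{x(\rho_r^N\mu)}\lesssim\mu^{-\nu_i}.
$$
This proves the claim.

Consequently the Gram matrix of the vectors $\mu^{\nu_i}b_i$ with respect to $H(\mu)$ is bounded. Its determinant is $\mu^{2\sum\nu_i}\det H(\mu)\asymp1$, so its inverse is bounded too. Grouping the $b_i$ according to $\nu_i$ we obtain \eqref{box}. Finally, Lemma \ref{central} (iv) gives $|c(y)|\lesssim\mu^{1-\nu}$ for $y\in V_\nu$. Hence $c$ vanishes on $V_\nu$ for $\nu<1$, and $1\in W$ because $c\ne0$.
\end{proof}

\begin{corollary}\label{levels}
Let $x^*=\lim_{\mu\to0}x(\mu)$.
\begin{enumerate}
\item If $x\in A\cap K$ and $c(x)\le\mu$, then $|x_\nu|\lesssim\mu^\nu$, uniformly in $x$.
\item If $\nu>0$ and $v\in V_\nu$ is short enough, then the points $x(\mu)\pm\mu^\nu v$ lie in $A\cap K$, and $c\lesssim\mu$ at these points.
\item We have $x^*\in S=V_0\cap A\cap K$, and $-x^*\preceq y\preceq x^*$ for all short enough $y\in V_0$. In particular $S$ spans $V_0$.
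\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $\|x\|_{x(\mu)}\le k+1$ by Lemma \ref{central} (ii), so \eqref{box} applies. In (ii) we have $u(v)=0$ and $\|\mu^\nu v\|_{x(\mu)}\le1$, and we use Lemma \ref{central} (i) and (iv). Part (i) gives $S\subset V_0$, while $c=0$ on $V_0$. For short $y\in V_0$ we have $-x(\mu)\preceq y\preceq x(\mu)$ for all small $\mu$, and we pass to the limit.
\end{proof}

\subsection{A multiparameter deformation of the central path}

Since $\|x(\mu)\|_{x(\mu)}=1$, the semialgebraic functions $\mu^{-\nu}x(\mu)_\nu$ are bounded. Let $\xi_\nu\in V_\nu$ be their limits. Put $\Sigma=W\cup\{\alpha_1,\dots,\alpha_m\}$, and set $V_\nu=0$, $\xi_\nu=0$ for $\nu\in\Sigma\setminus W$. We consider the family $\sum_\nu\tau_\nu\xi_\nu$, with independent parameters $\tau_\nu$, along monomial arcs:
$$
\xi^\omega=\xi^\omega(\mu)=\sum_{\nu\in\Sigma}\mu^{\omega(\nu)}\xi_\nu,\qquad\omega\in\R^\Sigma.
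$$
Let $\Omega\subset\R^\Sigma$ be the set of strictly increasing, strictly concave functions. This means that the slopes of $\omega$ between consecutive points of $\Sigma$ are positive and strictly decreasing. The set $\Omega$ is an open convex cone, and the function $\iota(\nu)=\nu$ lies in its closure. By \eqref{box} we have $\|\xi^\iota-x(\mu)\|_{x(\mu)}\to0$, so $x(\mu)\lesssim\xi^\iota\lesssim x(\mu)$.

\begin{proposition}\label{deformation}
Let $\omega\in\Omega\cup\{\iota\}$. For small $\mu$ the point $\xi^\omega$ lies in the interior of $K_P$, and
\begin{equation}\label{boxomega}
\|y\|_{\xi^\omega}\lesssim\sum_\nu\mu^{-\omega(\nu)}|y_\nu|,\qquad y\in V.
\end{equation}
If $q$ is a factor of $p$ and $\lambda^q_j(x(\mu);e)\asymp\mu^\alpha$, then $\lambda_j^q(\xi^\omega;e)\asymp\mu^{\omega(\alpha)}$.
\end{proposition}

\begin{proof}
The case $\omega=\iota$ is clear, so let $\omega\in\Omega$. For each $\nu\in\Sigma$ choose an affine function $s\mapsto b_\nu+a_\nu s$, with $a_\nu>0$, that equals $\omega$ at $\nu$ and is strictly larger than $\omega$ at the other points of $\Sigma$. The point
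$$
X=\sum_{\nu\in\Sigma}\mu^{b_\nu}x(\mu^{a_\nu})
$$
lies in the interior of $K_P$ and dominates each summand. So by Lemma \ref{gauges} (i) and \eqref{box},
$$
\|y\|_X\lesssim\mu^{-b_\nu-a_\nu\nu}|y|=\mu^{-\omega(\nu)}|y|\qquad\text{for } y\in V_\nu.
$$
The component of $X$ in $V_\nu$ is $\mu^{\omega(\nu)}(\xi_\nu+o(1))$. Hence $\|X-\xi^\omega\|_X\to0$, so that $X/2\preceq\xi^\omega\preceq2X$ for small $\mu$. This proves the first assertion.

For the eigenvalues we use the monotonicity in Theorem \ref{garding}, noting that the cone of $q$ contains $K_P$. The summand of $X$ with $\nu=\alpha$ gives $\lambda^q_j(\xi^\omega;e)\gtrsim\mu^{\omega(\alpha)}$. If $\alpha=0$, the opposite bound follows from $\xi^\omega\lesssim\mu^{\omega(0)}e$. If $\alpha>0$, put
$$
a=\frac{\omega(\alpha)-\omega(0)}{\alpha},\qquad Y=\mu^{\omega(0)}x(\mu^a)+\mu^{\omega(\alpha)}e .
$$
For $\nu\le\alpha$ we have $\|\xi_\nu\|_Y\lesssim\mu^{-\omega(0)-a\nu}\le\mu^{-\omega(\nu)}$, because $\omega$ is concave. For $\nu>\alpha$ we have $\|\xi_\nu\|_Y\lesssim\mu^{-\omega(\alpha)}\le\mu^{-\omega(\nu)}$, because $\omega$ is increasing. Therefore $\xi^\omega\lesssim Y$, and
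$$
\lambda_j^q(\xi^\omega;e)\lesssim\lambda_j^q(Y;e)=\mu^{\omega(0)}\lambda_j^q(x(\mu^a);e)+\mu^{\omega(\alpha)}\asymp\mu^{\omega(\alpha)}.\qedhere
$$
\end{proof}

The next lemma is our substitute for the monomialization of roots in \cite{kp}. As there, the reality of the roots enters through the positivity of their squares.

\begin{lemma}\label{monomial}
Let $q$ be a factor of $p$ and let $y\in V$. There are a finite union of hyperplanes $Z\subset\R^\Sigma$, and a finite set $\mathcal L$ of linear forms on $\R^\Sigma$ with coefficients in $\frac12\Z$, with the following property. Let $\omega\in\Omega\setminus Z$, and let $s_1\ge s_2\ge\cdots$ be the squares of the numbers $\lambda^q_j(y;\xi^\omega)$. Then each $s_j$ either vanishes for all small $\mu$ or satisfies $s_j\asymp\mu^{-2\ell(\omega)}$ for some $\ell\in\mathcal L$.
\end{lemma}

\begin{proof}
Define polynomials $R_j$ on $V$ by
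$$
q(x+zy)\,q(x-zy)=\sum_j(-1)^jR_j(x)z^{2j}.
$$
By \eqref{product}, $R_j(\xi^\omega)/R_0(\xi^\omega)$ is the $j$-th elementary symmetric function of the $s_i$. Since the $s_i$ are nonnegative, it is comparable to $s_1\cdots s_j$. So $s_j=0$ if and only if $R_j(\xi^\omega)=0$, and otherwise
$$
s_j\asymp R_j(\xi^\omega)/R_{j-1}(\xi^\omega).
$$
Now $R_j(\sum\tau_\nu\xi_\nu)$ is a polynomial in $\tau$. Let $Z$ be the set of $\omega$ for which two different monomials of one of these polynomials have the same $\omega$-degree. For $\omega\notin Z$, each of these polynomials is either identically zero or asymptotic to one of its terms along the arc $\tau_\nu=\mu^{\omega(\nu)}$. Thus each nonzero $s_j$ is comparable to a quotient of two monomials, taken from a finite list.
\end{proof}

\section{The orders of the eigenvalues are mediated}

Consider a hyperbolic program of degree $m$ and dimension $n$. Fix a factorization $p=p_1\cdots p_l$, with $\deg p_i=m_i\ge1$; the trivial factorization is allowed.

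\begin{theorem}\label{main}
Every order of $p$ is a weight. Every weight $\nu$ with $0<\nu<1$ is the midpoint of two distinct orders of one and the same factor $p_i$.
\end{theorem}

We prove this in the next section. Here is its first consequence.

\begin{corollary}\label{mediated}
The set $M=\{0,1,\alpha_1,\dots,\alpha_m\}$ is mediated. If $m\ge2$, the number of its interior points is at most
\begin{equation}\label{sbound}
s=\min\Big\{m-2,\ n-1,\ \sum_i\binom{m_i}{2}\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
An interior point of $M$ is a weight, so it is the midpoint of two distinct orders of one factor. This proves that $M$ is mediated and gives the last bound. Suppose that there are interior points. Applying this to the smallest and to the largest of them, we see that $0$ and $1$ are themselves orders, so $M$ has at most $m$ points. Finally $M\subset W$, and $W$ has at most $\dim V=n+1$ points.
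\end{proof}

\subsection{Semidefinite programs; every mediated set occurs}

For semidefinite programs the orders were studied by Sremac, Woerdeman and Wolkowicz \cite{sww}, who related them to facial reduction. For matrices one can see where the midpoints come from: an off-diagonal entry of a positive semidefinite matrix is at most the geometric mean of two diagonal entries. The same inequality underlies the description of tropical spectrahedra \cite{ags} and the growth exponents of Pataki and Touzov \cite{pt}. A general hyperbolic polynomial has no entries to which it could be applied. We do use it, however, to show that Corollary \ref{mediated} cannot be improved.

\begin{proposition}\label{realize}
Every mediated set $M$ with $m$ points is the set of orders of a semidefinite program with $m\times m$ matrices and of dimension $m-1$.
\end{proposition}

\begin{proof}
For each interior point $\alpha$ choose $a(\alpha)<b(\alpha)$ in $M$ with midpoint $\alpha$. For $y=(y_\alpha)_{\alpha\in M}$ with $y_0=1$, define a symmetric matrix $X(y)$, indexed by $M$, as follows. Its diagonal entries are the $y_\alpha$. Its entries in the positions $(a(\alpha),b(\alpha))$ and $(b(\alpha),a(\alpha))$ are $y_\alpha/(2m)$. Its other entries are zero. We minimize $y_1$ subject to $X(y)\succeq0$.

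If $y_\alpha=\mu^\alpha$ for all $\alpha$, then $X(y)=\Delta(I+B)\Delta$, where $\Delta=\diag(\mu^{\alpha/2})$ and $\|B\|\le\frac12$. So the program is strictly feasible, and its optimal value is $0$.

Conversely, let $X(y)\succeq0$ and $y_1\le\mu$. Put $w_\alpha=y_\alpha\mu^{-\alpha}\exp(-C\alpha(1-\alpha))\ge0$. For interior $\alpha$ the $2\times2$ minors give
$$
w_\alpha^2\le4m^2\exp\big(-C(b-a)^2/2\big)\,w_aw_b,\qquad a=a(\alpha),\ b=b(\alpha).
$$
For large $C$ the coefficient is less than $1$. Then the maximum of $w$ is attained at $0$ or $1$, and so it equals $1$. Thus $y_\alpha\lesssim\mu^\alpha$, and $X(y)\lesssim\Delta^2$. In particular the optimal set is a single point.

By Lemma \ref{central} (i) and (ii), the central matrix $X(\mu)$ therefore satisfies $\Delta^2\lesssim X(\mu)\lesssim\Delta^2$. Hence its eigenvalues are $\asymp\mu^\alpha$, $\alpha\in M$.
\end{proof}

\section{Proof of Theorem \ref{main}}

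Let $\alpha$ be an order of $p$. By Proposition \ref{deformation}, some eigenvalue of $\xi^\omega$ is $\asymp\mu^{\omega(\alpha)}$ for all $\omega\in\Omega$. If $\xi_\alpha$ were zero, $\xi^\omega$ would not depend on $\omega(\alpha)$. Hence
\begin{equation}\label{nonzero}
\xi_\alpha\ne0\quad\text{for every order }\alpha.
\end{equation}
In particular $\alpha$ is a weight, and $\Sigma=W$.

Now fix a weight $\nu$ with $0<\nu<1$. Choose a nonzero $y\in V_\nu$, taking $y=\xi_\nu$ if $\xi_\nu\ne0$. For $\beta\in W$ let $\delta_\beta\in\R^W$ be the indicator function of $\beta$.

\medskip
{\it Step 1. Choice of a factor.} We have $u(y)=c(y)=0$. By \eqref{trace}, the eigenvalues of $y$ with respect to $x(\mu)$ sum to zero. Therefore
$$
\sigma(y;x(\mu))\asymp\|y\|_{x(\mu)}\asymp\mu^{-\nu}.
$$
Since $u(y)=0$, we have $\sigma(y;x)=\max_i\sigma^{p_i}(y;x)$. So for one of the factors $q=p_i$ the function
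$$
\varphi(\omega)=\limsup_{\mu\to0}\frac{\log\sigma^q(y;\xi^\omega(\mu))}{\log(1/\mu)},\qquad\omega\in\Omega\cup\{\iota\},
$$
satisfies $\varphi(\iota)=\nu$.

\medskip
{\it Step 2. The function $\varphi$ is piecewise linear.} Let $\omega,\omega'\in\Omega\cup\{\iota\}$ and put $\kappa=\min(\omega'-\omega)$. By \eqref{boxomega} we have $\xi^{\omega'}\lesssim\mu^\kappa\xi^\omega$. Hence, by Lemma \ref{gauges} (i) applied to $q$,
\begin{equation}\label{monotone}
\varphi(\omega')\ge\varphi(\omega)+\min(\omega'-\omega).
\end{equation}
It follows that $\varphi$ is finite and Lipschitz on $\Omega\cup\{\iota\}$.

Take $Z$ and $\mathcal L$ from Lemma \ref{monomial}, and add to $Z$ the hyperplanes on which two different forms of $\mathcal L$ agree. The number $\sigma^q(y;\xi^\omega)$ is either zero or the absolute value of an eigenvalue. So at each point of $\Omega\setminus Z$ the function $\varphi$ agrees with exactly one form of $\mathcal L$. By continuity this form is the same throughout a connected component. There are finitely many components, and their union is dense in $\Omega$. We can therefore choose a component $\Gamma$ with $\iota$ in its closure. On $\Gamma$,
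$$
\varphi(\omega)=\frac12\sum_{\beta\in W}k_\beta\,\omega(\beta),\qquad k_\beta\in\Z.
$$
Letting $\omega\to\iota$ we get $\sum k_\beta\beta=2\nu$.

\medskip
{\it Step 3. The coefficients.} By \eqref{monotone} we have $k_\beta\ge0$. Adding a constant $\kappa$ to $\omega$ multiplies $\xi^\omega$ by $\mu^\kappa$, and so adds $\kappa$ to $\varphi$. Hence $\sum k_\beta=2$.

Suppose that $\beta$ is not an order of $q$. Let $\omega$ and $\omega'=\omega+\eta\delta_\beta$ lie in $\Gamma$, with $\eta>0$. Then $\xi^{\omega'}\lesssim\xi^\omega$, and $q(\xi^{\omega'})\asymp q(\xi^\omega)$ by Proposition \ref{deformation}. By Lemma \ref{gauges} (ii) applied to $q$, each of these two points is dominated by a constant multiple of the other, in the order defined by the cone of $q$. Hence $\varphi(\omega')=\varphi(\omega)$, that is $k_\beta=0$. We conclude that
$$
\varphi(\omega)=\frac{\omega(a)+\omega(b)}2\quad\text{on }\Gamma,\qquad\frac{a+b}2=\nu,
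$$
where $a$ and $b$ are orders of $q$.

\medskip
{\it Step 4. The two orders are distinct.} Suppose that $a=b=\nu$. Then $\nu$ is an order, so $y=\xi_\nu$ by \eqref{nonzero}, and $\varphi(\omega)=\omega(\nu)$ on $\Gamma$. Take $\omega\in\Gamma$, and $\eta>0$ so small that $\omega'=\omega-\eta\delta_\nu\in\Omega$. By Proposition \ref{deformation},
$$
\xi^\omega+\big(\mu^{\omega(\nu)-\eta}-\mu^{\omega(\nu)}\big)\,y=\xi^{\omega'}\in K_P
$$
for small $\mu$. Hence $\sigma^q(y;\xi^\omega)\lesssim\mu^{\eta-\omega(\nu)}$, that is $\varphi(\omega)\le\omega(\nu)-\eta$. This contradiction completes the proof of Theorem \ref{main}.\qed

\section{Analytic reparametrization of the central path}

We now determine the ramification of the central path at its end point. After a weighted blowing-up adapted to Proposition \ref{weights}, the end point becomes a nondegenerate critical point.

\begin{theorem}\label{analytic}
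Consider a hyperbolic program of degree $m\ge2$ and dimension $n$. Let $D$ be the least common denominator of its orders, and let $N$ be a positive integer.
\begin{enumerate}
\item The map $t\mapsto x(t^N)$, $t>0$, extends analytically to a neighbourhood of $0$ if and only if $D$ divides $N$.
\item We have $D\le2^s$, with $s$ as in \eqref{sbound}. In particular $D\le2^{m-2}$ and $D\le2^{n-1}$.
\item Every positive integer not exceeding $2^{\min\{m-2,\,n-1\}}$ is the value of $D$ for some semidefinite program with matrices of size at most $m$ and of dimension at most $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from Corollary \ref{mediated} and Lemma \ref{denominator}. Part (iii) follows from Example \ref{allN} and Proposition \ref{realize}.

If $x(t^N)$ is analytic, then by Theorem \ref{rellich} (i) its eigenvalues can be chosen analytic. So all the numbers $N\alpha_j$ are integers. It remains to prove that $x(t^D)$ is analytic.

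By Theorem \ref{main} all weights lie in $\frac1{2D}\Z$. Put $\mu=t^{2D}$ and $\bar\alpha=\sum_j\alpha_j$, so that $P(x(\mu))\asymp\mu^{\bar\alpha}$. Define the weighted blowing-up and the strict transform of $P$ by
$$
g_ty=\sum_{\nu\in W}t^{2D\nu}y_\nu,\qquad P_t(y)=t^{-2D\bar\alpha}P(g_ty).
$$
By \eqref{box} we have $\|g_ty\|_{x(\mu)}\asymp|y|$ for small $t>0$. By Lemma \ref{gauges} (iii), the Laurent polynomial $t\mapsto P_t(y)$ is bounded as $t\to0^+$, for every $y$. Hence $P_t(y)$ is a polynomial in $(t,y)$.

Put $\xi(t)=g_t^{-1}x(\mu)$ for $t>0$. Then $\xi(t)\to\xi=\sum\xi_\nu$ and $P_t(\xi(t))\asymp1$, so $P_0(\xi)>0$. By \eqref{derivatives}, the Hessian of $-\log P_t$ at $\xi(t)$ is comparable to $\|g_ty\|^2_{x(\mu)}\asymp|y|^2$. So the Hessian of $-\log P_0$ at $\xi$ is positive definite. By Proposition \ref{weights} we have $u\circ g_t=u$ and $c\circ g_t=\mu c$. Therefore $\xi(t)$ is a critical point of
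$$
F_t=c-\log P_t\qquad\text{on }\{u=1\},
$$
and $\xi$ is a nondegenerate critical point of $F_0$. By the implicit function theorem, $\xi(t)$ extends analytically to a neighbourhood of $t=0$, as a critical point of $F_t$.

Thus $\hat x(t)=g_t\xi(t)$ is an analytic curve in $A$. It equals $x(t^{2D})$ for $t>0$. For $t<0$ it is still a critical point of $c/t^{2D}-\log p$ on $A$. By Theorem \ref{rellich} (i), its eigenvalues are analytic functions of $t$. They are positive for $t>0$, and their orders of vanishing $2D\alpha_j$ are even. So they are also positive for small $t<0$, that is $\hat x(t)\in\Lambda$. The critical point in $A\cap\Lambda$ is unique, hence $\hat x(-t)=\hat x(t)$. So $\hat x$ is an analytic function of $t^2=\mu^{1/D}$.
\end{proof}

\begin{corollary}
For $m\ge2$ we have $|x(\mu)-x^*|\lesssim\mu^{2^{2-m}}$, and this exponent cannot be improved. The dual path $\mu\nabla\log p(x(\mu))$ is also analytic in $\mu^{1/D}$.
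\end{corollary}

\begin{proof}
The estimate follows from $D\le2^{m-2}$. It is sharp by Example \ref{allN} with $N=2^{m-2}$, Proposition \ref{realize} and Lemma \ref{gauges} (iii), since an eigenvalue is then $\asymp\mu^{2^{2-m}}$. The dual path is meromorphic in $\mu^{1/D}$. It is bounded by \eqref{derivatives}, because $\mu e\lesssim x(\mu)$.
\end{proof}

\begin{rema}
For a linear program all $m_i$ equal $1$, so $D=1$. For a program with $l$ second-order cone constraints and any number of linear ones we get $D\le2^l$. For a semidefinite program the eigenvalues of the dual matrix $\mu X(\mu)^{-1}$ have orders $1-\alpha_j$. So $D=1$ if and only if the two limit matrices have complementary ranks, in agreement with \cite{gs}, \cite{halicka2}.
\end{rema}

\section{H\"older error bounds}

We first show that the least positive weight is the exact growth exponent of a hyperbolic program.

\begin{proposition}\label{growth}
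Let $\gamma$ be the least positive weight. Then
$$
\dist(x,S)\le C\,c(x)^\gamma\qquad\text{for all }x\in A\cap K\text{ with }c(x)\le1.
$$
Moreover there are points $x_\mu\in A\cap K$ with $c(x_\mu)\lesssim\mu$ and $\dist(x_\mu,\aff S)\gtrsim\mu^\gamma$.
\end{proposition}

\begin{proof}
Let $v\in V_\gamma$ be short and nonzero. One of the points $x(\mu)\pm\mu^\gamma v$ has a component in $V_\gamma$ of length at least $\mu^\gamma|v|$. By Corollary \ref{levels} it can serve as $x_\mu$.

For the upper bound we may assume that $\mu=c(x)$ is small and positive. By Corollary \ref{levels} (i), the component $x_0\in V_0$ of $x$ satisfies
$$
\delta:=\|x-x_0\|_e\lesssim\mu^\gamma.
$$
It remains to pass from $V_0$ to $S$. This step is a form of the amenability proved in \cite{lrs}, and we give a direct argument.

Let $r\ge1$ be the number of nonzero eigenvalues of $x^*$ with respect to $P$ and $e$. By Corollary \ref{levels} (iii), every $y\in V_0$ near $x^*$ satisfies $0\preceq y\preceq2x^*$. So such a $y$ has at most $r$ nonzero eigenvalues. This means that $z^{k-r}$ divides $P(y-ze)$. That is a polynomial condition on $y$, so it holds for all $y\in V_0$.

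If $\delta=0$, then $x\in S$. Otherwise put $h=2\delta/\lambda_r(x^*;e)$. By Lemma \ref{gauges} (iii) and Theorem \ref{garding},
$$
\lambda_r(x_0+hx^*;e)\ge\lambda_r(x+hx^*;e)-\delta\ge h\lambda_r(x^*;e)-\delta>0.
$$
Thus $x_0+hx^*$ has $r$ positive eigenvalues, and the remaining ones vanish. Hence $(x_0+hx^*)/(1+h)$ belongs to $V_0\cap A\cap K=S$. Its distance from $x$ is $O(\delta)$.
\end{proof}

In the next theorem we assume neither strict feasibility nor compactness, and the directions of hyperbolicity may differ.

\begin{theorem}\label{error}
Let $K_1,\dots,K_l\subset E$ be the closed hyperbolicity cones of polynomials of degrees $m_1,\dots,m_l$. Let $A\subset E$ be an affine subspace such that $S=A\cap K_1\cap\dots\cap K_l$ is nonempty, and put
$$
R(x)=\dist(x,A)+\sum_i\dist(x,K_i).
$$
There is a largest number $\gamma$ such that, on every bounded subset of $E$,
\begin{equation}\label{holder}
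\dist(x,S)\le C\,R(x)^\gamma
\end{equation}
for some constant $C$. It has the following properties.
\begin{enumerate}
\item $\gamma\ge2^{-d}$, where $d=\min\big\{\sum_i(m_i-1),\ \dim A-\dim S\big\}$.
\item $\gamma$ is rational, and either $\gamma=1$ or $\gamma\le\frac12$.
\item If $m_1=m$ and all the other degrees equal $1$, then the denominator of $\gamma$ is at most $2^{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K_i$ be the cone of $p_i$ in the direction $e_i$. Let $B$ be a closed cube whose interior meets $S$. Consider the problem of minimizing $z$ over $(x,z)\in A\times\R$ subject to
\begin{equation}\label{auxiliary}
x+ze_i\in K_i\quad(i=1,\dots,l),\qquad z\ge0,\qquad x\in B.
\end{equation}
Take the vectors $x+ze_i$, the number $z$ and the slacks of the facets of $B$ as independent variables. Then \eqref{auxiliary} becomes a hyperbolic program, whose polynomial is the product of the $p_i$ and of linear factors. It is strictly feasible, its dimension is $\dim A+1$, and its optimal set is $(S\cap B)\times\{0\}$. Let $\gamma_B$ be its least positive weight.

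For $x\in A\cap B$, the least $z$ satisfying \eqref{auxiliary} is comparable to $R(x)$. So Proposition \ref{growth} gives \eqref{holder} on $A\cap B$, with the exponent $\gamma_B$. If $\gamma_B<1$, it also gives points $x_\mu\in A\cap B$ with
\begin{equation}\label{extremal}
R(x_\mu)\lesssim\mu,\qquad\dist(x_\mu,\aff S)\gtrsim\mu^{\gamma_B}.
\end{equation}

Let $B'$ be another such cube. A homothety with a small ratio, centred at a point of $S$ interior to $B'$, maps $A\cap B$ into $A\cap B'$. It multiplies distances to $\aff S$ by a constant, and it does not increase the convex function $R$. So \eqref{extremal} implies $\gamma_{B'}\le\gamma_B$. This inequality is trivial if $\gamma_B=1$. By symmetry, $\gamma=\gamma_B$ does not depend on $B$.

Projecting onto $A$ and taking $B$ large, we obtain \eqref{holder} on every bounded set. If $\gamma<1$, no larger exponent works, by \eqref{extremal}. No exponent larger than $1$ works, because $R(x)\le(l+1)\dist(x,S)$ and $S\ne E$.

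To prove (i) we build an increasing chain of weights, starting from $\nu_0=\gamma$. If $\nu_j<1$, then by Theorem \ref{main} it is the midpoint of two orders $a<b$ of one factor. A linear factor has only one order, so this factor is one of the $p_i$. We put $\nu_{j+1}=b$. This is again a weight, and
$$
\nu_j<\nu_{j+1}\le2\nu_j.
$$
The chain ends with $\nu_J=1$, so $\gamma\ge2^{-J}$. Each of $\nu_1,\dots,\nu_J$ is an order of some $p_i$ other than its smallest order. Hence $J\le\sum(m_i-1)$. Also $\nu_0,\dots,\nu_J$ are distinct positive weights. By Corollary \ref{levels} (iii),
$$
J+1\le\dim V-\dim V_0=(\dim A+2)-(\dim S+1).
$$

Suppose now that $\gamma<1$. In the first step of the chain, $a$ is a weight smaller than $\gamma$, so $a=0$ and $\gamma=b/2$. This proves (ii).

In the situation of (iii), every weight in $(0,1)$ is the midpoint of two distinct orders of $p_1$. Applying this to the smallest and to the largest such weight, we see that $0$ and $1$ are orders of $p_1$. So the orders of $p_1$ form a mediated set with at most $m-2$ interior points. Since $\gamma$ is half of one of these orders, (iii) follows from Lemma \ref{denominator}.
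\end{proof}

When all $m_i$ equal $1$ we recover Hoffman's bound on bounded sets. For a single cone of degree $m$ we obtain $\gamma\ge2^{1-m}$, in any dimension. The constant $C$ depends on the system, and our proof does not estimate it.

\begin{exam}
Both bounds in (i) are attained by a version of Sturm's example \cite{sturm}. Let $m\ge2$. For $y=(y_1,\dots,y_{m+1})$ let $X(y)$ be the symmetric $m\times m$ matrix with
$$
X_{1j}=y_j\quad(1\le j\le m),\qquad X_{jj}=m\,y_{j+1}\quad(2\le j\le m),
$$
and with zeros elsewhere. Then $K=\{y:\ X(y)\succeq0\}$ is the hyperbolicity cone of $\det X(y)$. Let $A=\{y_1=1,\ y_{m+1}=0\}$, which has dimension $m-1$. On $A\cap K$ we find successively $y_m=0,\dots,y_2=0$, so $S$ is a point. Now take $y_1=1$ and $y_j=t^{2^{j-2}}$ for $j\ge2$. This point lies in $K$, by the Schur complement criterion. Its distance from $A$ is $t^{2^{m-1}}$, and its distance from $S$ is at least $t$. Hence $\gamma=2^{1-m}$.

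Here the single linear form $y_{m+1}$ exposes the face of $K$ spanned by $S$. So facial reduction in $K$ ends after one step. Thus Sturm's finer estimate, in terms of the number of such steps, is false for general hyperbolicity cones.
\end{exam}

\section{Hyperbolic lifts of power regions}

A {\it hyperbolic lift} of degree $m$ of a convex set $G$ is a representation $G=\pi(A\cap K)$. Here $K$ is the closed hyperbolicity cone of a polynomial of degree $m$, $A$ is an affine subspace, and $\pi$ is an affine map. For a fraction $\vartheta=j/N\in(0,1)$ in lowest terms, consider
$$
G_\vartheta=\{(y,z)\in\R^2:\ 0\le y\le1,\ |z|\le y^\vartheta\}.
$$
This set has semidefinite lifts of size $O(\log N)$, see \cite{fs}. The algebraic degree method of \cite{fsed} gives a lower bound of order $\sqrt{\log N}$ for semidefinite lifts. We show that $\log N$ is the right order, even for hyperbolic lifts in arbitrarily many variables.

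We use two known facts about a hyperbolic polynomial $p$ of degree $m$. First, every proper face of $K$, other than the largest linear subspace of $K$, is the closed hyperbolicity cone, in its linear span, of a polynomial of smaller degree \cite{renegar}, \cite{lrs}. Second, let $w\in K$ have exactly $r$ zero eigenvalues, where $0<r<m$. Then the localization $\lim_{t\to0}t^{-r}p(w+t\,\cdot)$ is hyperbolic of degree $r$, and its open cone is $\Lambda+\R w$ (see \cite{abg}).

\begin{theorem}\label{lifts}
Every hyperbolic lift of $G_\vartheta$ has degree at least $1+\log_2N$.
\end{theorem}

\begin{proof}
Take a lift of least degree $m$ and, among these, one with $\dim A$ least. The set $A\cap K$ is not an affine space, because $G_\vartheta$ is not. So $A$ meets $\Lambda$, since otherwise we could replace $K$ by a proper face and lower the degree.

We claim that $A\cap K$ is compact. If not, some nonzero $w\in K$ is parallel to $A$. As $G_\vartheta$ is bounded, $\pi$ is constant along $w$. If all eigenvalues of $w$ vanish, then $\pm w\in K$, and we can replace $A$ by a hyperplane section transversal to $w$. If none of them vanishes, then $A=(A\cap\Lambda)+\R w$, so $\pi(A)=G_\vartheta$, which is absurd. In the remaining case let $K'$ be the closed cone of the localization at $w$. Then $A\cap K'$ is the closure of $(A\cap\Lambda)+\R w$. Since $G_\vartheta$ is closed, $\pi(A\cap K')=G_\vartheta$, and this lift has smaller degree. Each case gives a contradiction, which proves the claim.

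Consider the hyperbolic program with objective $c=y\circ\pi$. Extend $z\circ\pi$ to a linear form $\zeta$ on $V$. It vanishes on $S$, hence on $V_0$. Let $\nu>0$ be the least weight such that $\zeta$ does not vanish on $V_\nu$. The maximum of $|\zeta|$ on $\{x\in A\cap K:\ c(x)\le\mu\}$ is $\mu^\vartheta$ for $\mu\le1$. By Corollary \ref{levels} (i) and (ii), it is also $\asymp\mu^\nu$. So $\vartheta=\nu$ is a weight. By Theorem \ref{main} it is the midpoint of two distinct orders, and in particular $m\ge2$. By Theorem \ref{analytic} (ii), its denominator $N$ is at most $2^{m-1}$.
\end{proof}

\end{document}
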